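\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\Del}{\Delta}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
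\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Minimal sets of every dimension]{Minimal sets of every Hausdorff dimension for diagonal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a diagonal flow on a finite volume quotient of a simple Lie group $G$ has compact minimal sets of every Hausdorff dimension in $[1,\dim G)$. This carries a classical property of geodesic flows on hyperbolic surfaces over to groups of any rank, and in particular to the space of lattices.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected semisimple Lie group with finite center, let $\Ga$ be a lattice in $G$, and give $X=G/\Ga$ a Riemannian metric. By a \textit{diagonal flow} on $X$ we mean the left action of
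\[
a_t=\exp(tH),\qquad t\in\bR,
\]
where $\ad H$ is diagonalizable over $\bR$ and $H$ has a non-zero component in every simple ideal of the Lie algebra of $G$. The basic examples are the non-trivial one-parameter groups of diagonal matrices acting on the space of unimodular lattices.

Orbit closures of unipotent flows are homogeneous \cite{Rat91}, so their dimensions are integers. Diagonal flows have far more invariant sets, as the following theorem of Kleinbock and Margulis shows.

\begin{thm}\cite{KM96}\label{Thm_KM}
Suppose that $\Ga$ is irreducible. For any diagonal flow on $X$, the set of points with bounded orbit has Hausdorff dimension $\dim G$.
\end{thm}

See \cite{Kle98} for non-dense orbits, and \cite{GSW17} for the entropies of ergodic measures on compact quotients.

Theorem \ref{Thm_KM} measures the union of all compact invariant sets. It leaves open which dimensions a single orbit closure can have. For the geodesic flow on a hyperbolic surface, non-periodic minimal sets go back to Morse \cite{Mor21}, and orbit closures take every Hausdorff dimension between $1$ and $3$. This fact, often attributed to Furstenberg and Weiss, rests on symbolic coding and on a linear relation between dimension and entropy. Both ingredients are missing in general. The flow may expand at several rates, and then entropy gives only bounds on the dimension. Moreover, in higher rank the centralizer of the flow is non-compact modulo the flow itself. Glued orbit segments drift along this centralizer, and the flow need not have any periodic orbit. To our knowledge, the set of possible dimensions has not been determined for any simple group of higher rank.

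In this article, we determine it for every diagonal flow.

\begin{thm}\label{Thm_main}
For any diagonal flow on $X$ and any $s\in[1,\dim G)$, there exists a compact minimal set $K\subset X$ with $\dim_H K=s$.
\end{thm}

\begin{cor}\label{Cor_main}
\begin{enumerate}
\item For any diagonal flow on $X$, the set of Hausdorff dimensions of orbit closures is exactly $[1,\dim G]$.
\item Let $a_t=\diag(e^{t/p}I_p,e^{-t/q}I_q)$ and $u_A=\left(\begin{smallmatrix}I_p&A\\0&I_q\end{smallmatrix}\right)$. For any $s\in[1,(p+q)^2-1)$, there exists a badly approximable $p\times q$ matrix $A$ such that the closure of $\{a_tu_A\bZ^{p+q}:t\geq0\}$ has Hausdorff dimension $s$.
\end{enumerate}
\end{cor}

The only dynamical input is that diagonal flows are mixing \cite{HM79}, but we borrow several ideas. We count lattice elements by mixing as in \cite{Mar04}, and build minimal sets from nested families of words as in \cite{Gri73}. Our substitute for the dimension is modelled on the Ledrappier--Young formula \cite{LY85}, and its stability is related to the semicontinuity results in \cite{Fen23}. We control the drift by cross ratios, which play the role of the temporal distance function in \cite{Dol98}, and by a bootstrap in the spirit of the Solovay--Kitaev algorithm \cite{Kit97,BG21}.

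\textit{Structure of the paper.}
In Section \ref{Sec2}, we code orbits by words in $\Ga$ and attach a combinatorial dimension to a set of words.
In Section \ref{Sec3}, we show that the drift can be corrected to precision $\del$ in time $\del^{-\theta}$, for any $\theta>0$. This is the key to dimensions below that of the centralizer.
In Section \ref{Sec4}, we find sets of words whose combinatorial dimension is also an upper bound. This is the key to the larger dimensions.
In Section \ref{Sec5}, we construct the minimal sets, and in Section \ref{Sec6} we compute their dimension and deduce Corollary \ref{Cor_main}.

\section{Dimension estimates using words in the lattice}\label{Sec2}
In this section, we will set up the coding and find an alphabet of almost full dimension. Applying $g\mapsto g^{-1}$ and changing the sign of $H$, we work with $X=\Ga\backslash G$ and the right action of $a_t$ until the proof of Corollary \ref{Cor_main}.

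Let $0,\pm\lam_1,\dots,\pm\lam_m$ be the eigenvalues of $\ad H$, where $\lam_1>\dots>\lam_m>0$. Denote by $\fz,\fu_i,\fv_i$ the eigenspaces of $0,-\lam_i,\lam_i$, and by $Z,U,V$ the connected subgroups with Lie algebras $\fz$, $\fu=\bigoplus\fu_i$, $\fv=\bigoplus\fv_i$. Then $\dim\fu_i=\dim\fv_i$, and multiplication identifies $U\times Z\times V$ with an open subset of $G$. For $g$ in this subset we write $g=[g]_U[g]_Z[g]_V$.

We have $Z=M\times\{a_t\}$, where $M$ is the kernel of $\det\Ad|_\fu$. Fix a left invariant Riemannian product metric $d$ on $Z$ and put $\|z\|=d(1,z)$. This is symmetric and subadditive. We scale $d$ so that $\log$ is bi-Lipschitz on the unit ball and right multiplication by any element of that ball is $2$-Lipschitz. Changing one factor at a time then gives
\begin{equation}\label{Eq_product}
d(z_1\cdots z_N,z_1'\cdots z_N')\leq2\sum_i d(z_i,z_i')\quad\text{if }\|z_i\cdots z_N\|\leq1\text{ for all }i\geq2.
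\end{equation}

We give $U$ and $V$ the metrics which come from Euclidean norms through $\log$. Let $B^+\subset U$ and $B^-\subset V$ be the closed balls of radius $\rho$ about $1$, and let $cB^\pm$ be those of radius $c\rho$. For $x\in U$ and $y\in V$ with $yx\in UZV$, put
\[
x^y=[yx]_U,\qquad\beta(y,x)=[yx]_Z.
\]
Note that $\beta(1,x)=\beta(y,1)=1$. We take $\rho<\frac12$ so small that the following hold for all $x,x'\in B^+$ and $y,y'\in B^-$. The map $\beta(y,\cdot)$ is defined and $1$-Lipschitz on $B^+$. The maps $x\mapsto x^y$ and $y\mapsto[yx]_V$ are diffeomorphisms onto their images. Finally, $\log((x^y)^{-1}x'^y)$ and $\log([y'x]_V[yx]_V^{-1})$ are within $\rho/100$ of $\log x'-\log x$ and $\log y'-\log y$, respectively.

\begin{defi}[Alphabet]
An \textit{alphabet} is a finite set $\cA\subset\Ga$ of \textit{letters} $\alpha=x_\alpha z_\alpha a_1y_\alpha$, where $x_\alpha\in\frac13B^+$, $z_\alpha\in Z$, $y_\alpha\in\frac13B^-$, such that:
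\begin{enumerate}
\item[(A1)] the maps $x\mapsto[\alpha x]_U$ on $B^+$ and $y\mapsto[y\alpha]_V$ on $B^-$ are $\frac1{100}$-Lipschitz;
\item[(A2)] the points $x_\alpha$ and $y_\alpha$ are $\frac\rho{100}$-dense in $\frac13B^+$ and $\frac13B^-$ respectively, and there is a letter $o$ with $x_o\in\frac1{100}B^+$ and $y_o\in\frac1{100}B^-$.
\end{enumerate}
\end{defi}

We use the same symbol for a word $w=\alpha_1\cdots\alpha_n$ and for its product in $\Ga$, but words are always counted as strings. Its length is $|w|=n$. By induction, $w=x_wz_wa_ny_w$ with $x_w\in\frac12B^+$ and $y_w\in\frac12B^-$, and
\[
w\cdot x=[wx]_U,\qquad y\cdot w=[yw]_V
\]
define left and right actions of words on $B^+$ and $B^-$. Each letter acts by a bi-Lipschitz map into $\frac12B^\pm$. The \textit{drift} $\sig(w,x)=[wx]_Za_{-n}=z_w\beta(y_w,x)$ satisfies
\begin{equation}\label{Eq_cocycle}
\sig(ww',x)=\sig(w,w'\cdot x)\,\sig(w',x),\qquad d(\sig(w,x),\sig(w,x'))\leq d(x,x').
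\end{equation}
Since $yw=x_w^y\,\zeta a_n\,(y\cdot w)$ with $\zeta=\beta(y,x_w)z_w$, we also have
\begin{equation}\label{Eq_chart}
(w\cdot x)^y=x_w^y\;(\zeta a_n)\,x^{y\cdot w}\,(\zeta a_n)^{-1}.
\end{equation}
Inversion reverses words and exchanges $(U,a_t)$ with $(V,a_{-t})$. Hence each definition or statement about $B^+$ below has a \textit{mirror image} for $B^-$. For $\om\in\cA^\bZ$, put
\[
x(\om)=\lim_{n\to\infty}(\om_0\cdots\om_n)\cdot1,\qquad y(\om)=\lim_{n\to\infty}1\cdot(\om_{-n}\cdots\om_{-1}).
\]

For $0\leq i<m$, let $U_i=\exp(\fu_1\oplus\dots\oplus\fu_i)$, with $U_0=\{1\}$. This group is normal in $UZ$. An \textit{$i$-leaf} in the chart $y\in B^-$ is a set $\{x\in B^+:x^y\in uU_i\}$, where $u\in U$. By \eqref{Eq_chart}, its preimage under $x\mapsto w\cdot x$ is an $i$-leaf in the chart $y\cdot w$.

\begin{defi}[Profile of a code]
A \textit{code} is a non-empty set $\cV$ of words of a common length $n=n(\cV)\geq1$. Let $F_i^+(\cV)$ be the largest number of $v\in\cV$ for which $v\cdot B^+$ meets one given $i$-leaf, and let $F_i^-(\cV)$ be the mirror image. The \textit{profile} of $\cV$ is the vector formed by
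\[
h(\cV)=\tfrac1n\log\#\cV\qquad\text{and}\qquad f_i^\pm(\cV)=\tfrac1n\log F_i^\pm(\cV),\quad0\leq i<m.
\]
With $\kappa_0=1/\lam_1$ and $\kappa_i=1/\lam_{i+1}-1/\lam_i$, we define
\[
\Del^\pm=\sum_{i=0}^{m-1}\kappa_i\,(h-f_i^\pm),\qquad\Del=\Del^++\Del^-.
\]
\end{defi}

Clearly $0\leq f_i^\pm\leq h\leq\log\#\cA$. Since leaves pull back to leaves, concatenation of codes satisfies
\begin{equation}\label{Eq_submult}
F_i^\pm(\cV\cV')\leq F_i^\pm(\cV)\,F_i^\pm(\cV').
\end{equation}
Thus no coordinate of the profile increases when $\cV$ is replaced by a subset of $\cV^N$. As $\sum\kappa_i=1/\lam_m$, every code $\cV\subset\cV_1\cdots\cV_N$ satisfies
\begin{equation}\label{Eq_superadd}
n(\cV)\Del(\cV)\geq\sum_jn(\cV_j)\Del(\cV_j)-\frac2{\lam_m}\log\frac{\prod_j\#\cV_j}{\#\cV}.
\end{equation}

For $u,u'\in U$, write $\log(u^{-1}u')=\sum\xi_j$ with $\xi_j\in\fu_j$, and put
\[
\varrho_i(u,u')=\max_{j>i}|\xi_j|^{1/\lam_j}.
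\]
This is a left invariant quasi-metric on $U/U_i$, and conjugation by $a_t$ multiplies it by $e^{-t}$. In particular, it satisfies the triangle inequality up to a constant, and it is doubling.

\begin{lem}\label{Lem_geom}
For any $D>0$ there is $C\geq1$ such that the following hold for all words $w$ with $\|z_w\|\leq D$, all $y\in B^-$, and all $0\leq i<m$.
\begin{enumerate}
\item The sets $w\cdot B^+$ and $B^-\cdot w$ have diameter at most $Ce^{-\lam_m|w|}$.
\item The set $(w\cdot B^+)^y$ has $\varrho_i$-diameter at most $Ce^{-|w|}$.
\item If $x\in w\cdot\frac12B^+$ and $\varrho_i(x^y,u)\leq C^{-1}e^{-|w|}$, then $(w\cdot B^+)^y$ meets $uU_i$.
\end{enumerate}
\end{lem}
\begin{proof}
For the empty word this follows from compactness of $B^\pm$. The general case reduces to this one by \eqref{Eq_chart} and its mirror image, because $\zeta$ stays in a compact subset of $Z$.
\end{proof}

Fix an integer $J$ and, for each $0<\eps\leq1$, a set $\cT_\eps\subset Z$ of fewer than $J$ elements with the following properties: $\|\tau\|\leq0.8\eps$ for all $\tau\in\cT_\eps$, and whenever $\|z\|\leq\eps$ there is $\tau\in\cT_\eps$ with $\|\tau z\|\leq0.3\eps$. Put $C_0=2\lam_m^{-1}\log J$.

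\begin{defi}[Balanced code]
Given a code $\cW$, let $\Lam^+(\cW)$ and $\Lam^-(\cW)$ be the sets of points $x(\om)$ and $y(\om)$, where $\om$ is a concatenation of words of $\cW$, one of which starts at $0$. We call $\cW$ \textit{$\eps$-balanced} if:
\begin{enumerate}
\item[(B1)] the sets $\Lam^\pm(\cW)$ have diameter at most $\eps$, and $\|\sig(w,x)\|\leq\eps$ for all $w\in\cW$ and $x\in\Lam^+(\cW)$;
\item[(B2)] if $\|z\|\leq\eps$, then at least $\#\cW/J$ words $w\in\cW$ satisfy $\|\sig(w,x)z\|\leq\eps/2$ for all $x\in\Lam^+(\cW)$;
\item[(B3)] there are words $p,q$ such that, for every letter $\alpha$, some $p_\alpha\in\cW$ begins with $p\alpha$ and some $q_\alpha\in\cW$ ends with $\alpha q$.
\end{enumerate}
\end{defi}

\begin{prop}\label{Prop_alphabet}
Let $0<\eps\leq1$ and $\Del_*<2\dim U$. If $\rho$ is small and $H$ is replaced by a large multiple of itself, then there is an alphabet $\cA$ which is an $\eps$-balanced code and satisfies $\Del(\cA)-C_0>\Del_*$.
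\end{prop}
\begin{proof}
Take $\rho\leq\eps/100$. We work with $a_T$ in place of $a_1$ and rescale at the end. Constants do not depend on $T$. Put $\nu_i=\sum_{j\leq i}\lam_j\dim\fu_j$.

We claim that for neighborhoods $O_U,O_Z,O_V$ of any $x\in U$, $z\in Z$, $y\in V$, the set $O_UO_Za_TO_V$ contains $\gg e^{\nu_mT}$ elements of $\Ga$ for all large $T$. Choose a small neighborhood $O$ of $1$ in $G$ such that $xzOa_TO^{-1}y\subset O_UO_Za_TO_V$ for all $T\geq0$. By mixing, the Haar measures of the sets $xzO\cap\gamma y^{-1}Oa_{-T}$, $\gamma\in\Ga$, have sum $\gg1$. Each of these sets lies in a translate of $O^{-1}O\cap a_TO^{-1}Oa_{-T}$, so it has measure $\ll e^{-\nu_mT}$. The claim follows.

For each $\tau\in\cT_\eps$, choose the same number $\gg e^{\nu_mT}$ of letters with $d(z_\alpha,\tau)\leq\eps/100$. Add boundedly many letters with $\|z_\alpha\|\leq\eps/100$ to ensure (A2). For large $T$ we have (A1). Since $d(\sig(\alpha,x),z_\alpha)\leq\rho$, conditions (B1) and (B2) hold, and (B3) holds with $p,q$ empty.

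Suppose that $\alpha\cdot B^+$ meets the $i$-leaf given by $y$ and $uU_i$. A bounded part of $uU_i$ is covered by $\ll e^{\nu_iT}$ sets $u_la_TB^+a_{-T}$. By \eqref{Eq_chart} and the formula for $yw$ preceding it, $y\alpha\in u_la_TO'$ for some $l$, where $O'$ is a fixed compact subset of $G$. A left translate of $O'$ contains boundedly many points of $\Ga$. Hence $F_i^+(\cA)\ll e^{\nu_iT}$, and likewise for $F_i^-(\cA)$. After rescaling,
\[
\Del^\pm(\cA)\geq\sum_{i=0}^{m-1}\kappa_i(\nu_m-\nu_i)-O(1/T)=\dim U-O(1/T),
\]
while $C_0=O(1/T)$.
\end{proof}

\section{Control of the drift}\label{Sec3}
In this section, we will pass from an $\eps$-balanced code $\cW$ to an $\eps'$-balanced one, using words which are not too long in terms of $\eps'$.

We call the elements of $\cW$ \textit{blocks} and their concatenations \textit{$\cW$-words}. Subwords and suffixes of $\cW$-words are understood to consist of whole blocks. For a $\cW$-word $w$, put
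\[
\|w\|=\sup_{x\in\Lam^+(\cW)}\|\sig(w,x)\|,\qquad e(w)=\max\{\|w'\|:w'\text{ is a subword of }w\}.
\]
Both are subadditive under concatenation. By \eqref{Eq_cocycle} and (B1), for each $x\in\Lam^+(\cW)$,
\begin{equation}\label{Eq_suffix}
\|w\|\leq\|\sig(w,x)\|+\eps,\qquad e(w)\leq2\max_{w'\text{ suffix of }w}\|\sig(w',x)\|+\eps.
\end{equation}
Given $z\in Z$, apply (B2) to the point at distance $\min(\|z\|,\eps)$ from $1$ on a shortest path to $z$. We see that at least $\#\cW/J$ blocks $w$ satisfy
\begin{equation}\label{Eq_steer}
\|\sig(w,x)z\|\leq\max(\|z\|,\eps)-\eps/2\quad\text{for all }x\in\Lam^+(\cW).
\end{equation}

Build a word from right to left, alternately writing $p_o$ and two blocks given by \eqref{Eq_steer}. All its suffixes have drift at most $2\eps$. By \eqref{Eq_suffix} and compactness, there is a right-infinite $\cW$-word in which every third block is $p_o$ and every finite subword has $\|\cdot\|\leq5\eps$. Let $r_j$ consist of its first $3j-1$ blocks, so that $r_j$ is followed by $p_o$. Put
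\[
x_0=\lim_{j\to\infty}r_j\cdot1\in\Lam^+(\cW),\qquad\sig(w)=\sig(w,x_0).
\]
We also let $\cF_N$ be the set of words in $\cW^N$ all of whose suffixes $w$ satisfy $\|\sig(w)\|\leq2\eps$. These words have $e\leq5\eps$. By \eqref{Eq_steer} we have $\#\cF_N\geq(\#\cW/J)^N$, so \eqref{Eq_superadd} gives
\begin{equation}\label{Eq_free}
\Del(\cF_N)\geq\Del(\cW)-C_0/n(\cW).
\end{equation}

\begin{prop}\label{Prop_closing}
For any $\theta>0$ there is $R\geq1000$, depending only on $\theta$, $\dim Z$ and $\chi=\lam_m/\lam_1$, with the following property. Let $\cW$ be $\eps$-balanced with $\eps\leq1/R$, and let $\del>0$ be small enough in terms of $\cW$ and $\theta$. Then there is $L\leq\del^{-\theta}$ such that, for all $\cW$-words $w,w'$ with $\|w\|,\|w'\|\leq30\eps$ and all $z\in Z$ with $\|z\|\leq\eps$, some $f\in\cW^L$ satisfies
\[
e(f)\leq R\eps\qquad\text{and}\qquad d(\sig(wfw'),z)\leq\del.
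\]
\end{prop}

We first describe $\beta$ at small scales. The spaces $I_i=\sum_{j\geq i}[\fv_j,\fu_j]$ are ideals of $\fz$, and $I_1=\fz$. Indeed, an element of $\fz$ which is Killing-orthogonal to $I_1$ commutes with $\fu$ and $\fv$, and these generate the Lie algebra of $G$ by our assumption on $H$. As $\fz$ is reductive, there are ideals $\fz_i$ with $I_i=\fz_i\oplus I_{i+1}$, where $I_{m+1}=0$. Let $\pi_i$ be the projections of $\fz=\bigoplus\fz_i$, and choose a Euclidean norm for which this sum is orthogonal. For $\eta=\sum\eta_i\in\fv$ and $\xi=\sum\xi_i\in\fu$, put
\[
P(\eta,\xi)=\sum_i\pi_i[\eta_i,\xi_i],\qquad E_t=\sum_ie^{\lam_it}\pi_i.
\]
The values of the bilinear map $P$ span $\fz$.

\begin{lem}\label{Lem_bracket}
As $t\to\infty$, we have $E_t\log\beta(e^\eta,a_te^\xi a_{-t})\to P(\eta,\xi)$ uniformly on compact subsets of $\fv\times\fu$.
\end{lem}
\begin{proof}
Put $\eta^t=\sum e^{-\lam_jt}\eta_j$ and write $e^{s\eta^t}e^\xi=e^{\xi(s)}\beta_sy_s\in UZV$ for $0\leq s\leq1$. Conjugation by $a_t$ shows that $\beta_1$ is the element in the statement, and $\xi(s)=\xi+o(1)$. Differentiating in $s$, we find that $\dot\beta_s\beta_s^{-1}$ is the $\fz$-component of $e^{-\ad\xi(s)}\eta^t$.

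The $\fz$-component of $e^{-\ad\xi}\eta_j$ lies in $[\eta_j,\xi_j]+I_{j+1}$, because in a term with at least two brackets the outermost one belongs to $[\fu_l,\fv_l]$ with $\lam_l<\lam_j$. Hence
\[
\pi_i(\dot\beta_s\beta_s^{-1})=e^{-\lam_it}\bigl(\pi_i[\eta_i,\xi_i]+o(1)\bigr).
\]
Since $Z$ is locally the direct product of the groups $\exp\fz_i$, we can integrate in each factor separately.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_closing}]
Implied constants may depend on $\cW$, and $o(1)$ refers to $\del\to0$. Put $j_\del=\lceil\log^2\del\rceil$ and $r=r_{j_\del}$. Then $r\cdot B^+$ lies within $\del^{10}$ of $x_0$. Hence $\sig(ww')$ is within $O(\del^{10})$ of $\sig(w)\sig(w')$ whenever $w'$ begins with $r$ and $\|\sig(w')\|\leq1$. We use this fact and \eqref{Eq_product} without further mention.

Denote by $\mathrm C(\theta)$ the assertion of the proposition. Let $\mathrm G(\theta)$ be the following assertion, with the same quantifiers on $R$, $\cW$ and $\del$. There are $\cW$-words $b_\alpha$ and $c_{j,\alpha}$, for $\alpha\in\cA$ and $1\leq j\leq j_\del$, each with at most $\del^{-\theta}$ blocks and with $e\leq R\eps$, such that:
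\begin{itemize}
\item $b_\alpha$ begins with $r$, ends with $q_\alpha$, and $\|\sig(b_\alpha)\|\leq\del$;
\item $c_{j,\alpha}$ begins with $r_jp_\alpha$, and $\|\sig(b_oc_{j,\alpha})\|\leq\del$.
\end{itemize}
To obtain these words we must fill in the pairs $(w,w')=(r,q_\alpha)$, and then the pairs $(b_or_jp_\alpha,\text{empty word})$. In both cases $w$ begins with $r$ and $\|w\|,\|w'\|\leq8\eps$. Thus $\mathrm C(\theta)$ implies $\mathrm G(\theta')$ for all $\theta'>\theta$. We will show that $\mathrm G(2\dim Z+1)$ holds and that $\mathrm G(\theta)$ implies $\mathrm C(\theta/(1+\chi/3))$. Finitely many iterations then prove the proposition.

\textit{Step 1: $\mathrm G(2\dim Z+1)$ holds.}
Given such a pair, use \eqref{Eq_steer} to choose words $w_i=wf_iw'$ with $f_i\in\cW^{32}$, one after another, so that the points $z_i=\sig(w_i\cdots w_1)$ satisfy $\|z_i\|\leq9\eps$. By the pigeonhole principle, $\|z_{i'}z_i^{-1}\|\leq\del/2$ for some $i<i'\ll\del^{-\dim Z}$. The word $w_{i'}\cdots w_{i+1}$ begins with $w$ and ends with $w'$. It has $\|\sig\|\leq\del$ and $e\leq2e(w)+2e(w')+83\eps$. Applying this to the two kinds of pairs in turn proves the claim.

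\textit{Step 2: exchanging two words.}
Assume $\mathrm G(\theta)$. For an index $\iota=(j,\alpha,\alpha')$, said to be of \textit{level} $j$, write $b=b_{\alpha'}$, $c=c_{j,\alpha}$ and $x_1=c\cdot x_0$. The words
\[
A_\iota=b_o\,c\,b,\qquad A_\iota'=b_o\,b\,c
\]
have the same length. Put $s_0=\sig(b_o)$, $s_1=\sig(b)$ and $s_2=s_0^{-1}\sig(b_oc)$, so that $\|s_i\|\leq2\del$. Up to errors $O(\del^{10})$, we have $\sig(A_\iota)=s_0s_2s_1$ and $\sig(A'_\iota)=s_0s_1g_\iota s_2$, where
\[
g_\iota=\beta(y_1,x_0)^{-1}\beta(y_1,x_1)\,\beta(y_0,x_1)^{-1}\beta(y_0,x_0),\qquad y_0=y_{b_o},\quad y_1=y_b.
\]
Since $d(zz',z'z)\ll\|z\|\|z'\|$ on bounded sets,
\begin{equation}\label{Eq_swap}
\|\sig(A_\iota)\|\ll\del,\qquad d(\sig(A_\iota'),g_\iota\sig(A_\iota))\ll\del(\|g_\iota\|+\del).
\end{equation}

Put $\beta_0=\beta(y_0,x_0)$. Taking $Z$-components in $y_1x_1=(y_1x_0)(y_0x_0)^{-1}(y_0x_1)$ gives $g_\iota=\beta(\tilde y,\tilde x)$, where
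\[
\tilde y=[y_1x_0]_V[y_0x_0]_V^{-1},\qquad\tilde x=\beta_0^{-1}(x_0^{y_0})^{-1}x_1^{y_0}\beta_0.
\]
Now $x_0\in(r_jpo)\cdot B^+$, $x_1\in(r_jp\alpha)\cdot B^+$, $y_0\in B^-\cdot(oq)$ and $y_1\in B^-\cdot(\alpha'q)$. Apply \eqref{Eq_chart} to $r_jp$, and its mirror image to $q$. With $t_j=|r_jp|$ we obtain
\[
\tilde x=a_{t_j}\exp(\Ad(\zeta_j)\xi_{j,\alpha})a_{-t_j},\qquad\tilde y=\exp(\Ad(\zeta')\eta_{\alpha'}).
\]
Here $\zeta_j,\zeta'$ do not depend on $\alpha,\alpha'$ and lie in a compact subset of $Z$ depending only on $\cW$. By (A1), (A2) and the choice of $\rho$, the vectors $\xi_{j,\alpha}$ and $\eta_{\alpha'}$ are within $\rho/20$ of $\log x_\alpha$ and $\log y_{\alpha'}$. So the convex hull of each of these two families contains the ball of radius $\rho/5$ about $0$.

As the values of $P$ span $\fz$, Lemma \ref{Lem_bracket} now provides $j_0$ and $C_1>1>c_1>0$, independent of $\del$, with the following property. For $j_0\leq j\leq j_\del$, the vectors $E_{t_j}\log g_\iota$ of level $j$ have norm at most $C_1$, and every unit vector has inner product at least $c_1$ with one of them.

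\textit{Step 3: products of the $g_\iota$.}
We claim that there is $C$, depending on $\cW$, such that every $z$ with $\|z\|\leq1/C$ is within $\del^3$ of a product of $O(j_\del)$ elements $g_\iota$, all of whose consecutive subproducts have norm at most $C\|z\|^\chi$.

Write $|z|_j=|E_{t_j}\log z|$ and $D=C_1^2/c_1$. As $t_{j+1}-t_j$ is constant, there is $D'$ such that $|z|_j\leq D$ implies $|z|_{j+1}\leq D'$. Suppose that $D\leq|z|_j\leq D'$. By Step 2, some $\iota$ of level $j$ satisfies
\[
|E_{t_j}(\log z-\log g_\iota)|^2\leq|z|_j^2-2c_1|z|_j+C_1^2\leq(|z|_j-c_1/2)^2.
\]
The Campbell--Hausdorff correction in $\fz_i$ is $O(e^{-2\lam_it_j})$. Hence $|g_\iota^{-1}z|_j\leq|z|_j-c_1/4$ if $j_0$ is large. So boundedly many such steps bring us to $|z|_j\leq D$, and we can pass to level $j+1$.

Start from the largest $j\leq j_\del$ with $|z|_j\leq D$. It is at least $j_0$ if $C$ is large. After level $j_\del$ the remainder has norm at most $\del^3$. If any step is made, then $e^{-\lam_1t_j}\ll\|z\|$, so all the remainders have norm $\ll e^{-\lam_mt_j}\ll\|z\|^\chi$. Consecutive subproducts are quotients of two remainders, and the claim follows.

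If only $\|z\|\leq100\eps$, we cut a shortest path from $1$ to $z$ into $O(1)$ short pieces and apply the claim to each. Thus $z$ is within $O(\del^3)$ of a product of $O(j_\del)$ elements $g_\iota$ whose consecutive subproducts have norm at most $103\eps$.

\textit{Step 4: conclusion.}
List all the indices $\iota$, and repeat this list $j_\del^2$ times. The resulting sequence has $\del^{-o(1)}$ terms, and it contains every sequence of $O(j_\del)$ indices as a subsequence. For a subsequence $I$, let $g_I$ be the corresponding product of the $g_\iota$. Let $f_I$ be the concatenation along the whole sequence of the words $A'_\iota$ at the places of $I$ and $A_\iota$ elsewhere. All the words $f_I$ begin with $r$ and have the same number of blocks, which is at most $\del^{-\theta-o(1)}$.

Suppose that the consecutive subproducts of $g_I$ have norm at most $\mu\leq103\eps$. Use \eqref{Eq_swap}, and commute each $\sig(A_\iota)$ past the product of the $g_\iota$ to its right. This gives
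\begin{equation}\label{Eq_fI}
\|\sig(f_\varnothing)\|\leq\del^{1-o(1)},\qquad d(\sig(f_I),g_I\sig(f_\varnothing))\leq\del^{1-o(1)}(\mu+\del).
\end{equation}
The same estimates hold for any consecutive part of the sequence, so $e(f_I)\leq(6R+105)\eps$.

Given $w,w',z$ as in the proposition, put $z'=\sig(w)^{-1}z\,\sig(rw')^{-1}$, so that $\|z'\|\leq100\eps$. By Step 3, choose $I$ with $g_I$ within $O(\del^3)$ of $z'$. By \eqref{Eq_fI}, the element $z''=\sig(f_I)^{-1}z'\sig(f_\varnothing)^{-1}$ has norm at most $\del^{1-o(1)}$. By Step 3 again, choose $I'$ with $g_{I'}$ within $\del^3$ of $z''$ and with $\mu\leq\del^{\chi-o(1)}$. Then $f=f_If_{I'}r$ satisfies
\[
d(\sig(wfw'),z)\leq\del^{1+\chi-o(1)}\leq\del^{1+\chi/2},\qquad e(f)\leq(12R+215)\eps.
\]
Its number of blocks is independent of $w,w',z$ and is at most $\del^{-\theta-o(1)}$. This proves $\mathrm C(\theta/(1+\chi/3))$, with $\del^{1+\chi/2}$ in place of $\del$.
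\end{proof}

\begin{lem}\label{Lem_extension}
Let $\theta,R,\cW,\eps$ be as in Proposition \ref{Prop_closing}. For any small enough $\eps'>0$ there is $L\leq\eps'^{-2\theta}$ with the following property. Let $\cU$ be a code of $\cW$-words $u$ with $\|u\|\leq20\eps$, and let $\cN$ be a non-empty finite subset of $\{z:\|z\|\leq\eps\}$. Then there is an $\eps'$-balanced code $\cW'\subset\cW^L\,\cU\,\cW^L$ such that:
\begin{enumerate}
\item $\#\cW'\leq J(\#\cA)^2\,\#\cU\,\#\cN$;
\item each word $w^-uw^+\in\cW'$ contains every element of $\cW^2$ as a subword, and has $e\leq e(u)+3R\eps$;
\item for all $u\in\cU$ and $\xi\in\cN$, there is $w^-uw^+\in\cW'$ with $d(w^+\cdot x,x_0)\leq\eps'$ and $d(\sig(w^+,x),\xi)\leq\eps'$ for all $x\in\Lam^+(\cW')$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\del=\eps'/100$ and let $r$ be as in the previous proof. Writing down all elements of $\cW^2$, each preceded by four blocks given by \eqref{Eq_steer}, we get a word $w_*$ with $e(w_*)\leq7\eps$. We apply Proposition \ref{Prop_closing} twice. For each $\alpha'\in\cA$ and $\xi\in\cN$, choose
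\[
w^+=r\,f\,w_*\,q_{\alpha'}\,r\qquad\text{with}\quad d(\sig(w^+),\xi)\leq\del.
\]
For each such $w^+$ and all $u\in\cU$, $\alpha\in\cA$, $\tau\in\cT_{\eps'}$, choose
\[
w^-=r\,p_\alpha\,w_*\,f'\,r\qquad\text{with}\quad d(\sig(w^-uw^+),\tau)\leq\del.
\]
Let $\cW'$ consist of the words $w^-uw^+$. They begin and end with $r$. So $\Lam^+(\cW')$ lies within $\del$ of $x_0$, and $\Lam^-(\cW')$ has diameter at most $\del$. This gives (B1) and (3). For fixed $\tau$, distinct triples $(\alpha,u,w^+)$ give distinct words, so (B2) holds. Condition (B3) holds with $rp$ and $qr$. Items (1) and (2) are clear from the construction.
\end{proof}

\section{Selection of codes with prescribed dimension}\label{Sec4}
In this section, we will find codes for which $\Del$ also controls the size of coverings. The method is to minimize the profile: if many words lay on leaves which meet few others, then keeping only those words would decrease it.

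\begin{prop}\label{Prop_selection}
Let $R,\cW,\eps$ be as in Proposition \ref{Prop_closing}, and let $0<\Del'\leq\Del(\cW)-C_0/n(\cW)$. There is $h'\leq h(\cW)$ such that, for any integer $N\geq2$, there is a sequence of codes $\cV$ of $\cW$-words, of lengths $l\to\infty$, with the following properties.
\begin{enumerate}
\item $h(\cV)\to h'$ and $\Del(\cV)\to\Del'$.
\item $\|v\|\leq2\eps$ and $e(v)\leq5R\eps$ for all $v\in\cV$.
\item Consider all $\om\in\cA^\bZ$ which consist of words of $\cV$ separated by gaps of at most $l/N$ letters. The set of the points $(x(\om),y(\om))$ is a union of two sets. Each of them can be covered, for some $\ell\geq\lam_ml/N$, by at most $e^{\ell(\Del'+C_2/N)}$ balls of radius $e^{-\ell}$.
\end{enumerate}
The constant $C_2$ does not depend on $\cW$, $\Del'$ or $N$.
\end{prop}
\begin{proof}
Call a sequence of codes $\cY$ of $\cW$-words \textit{admissible} if $n(\cY)\to\infty$ and, uniformly in $v\in\cY$, the sets $v\cdot B^+$ shrink to $x_0$, we have $\sig(v)\to1$, and all suffixes $w$ of $v$ satisfy $\|\sig(w)\|\leq2R\eps+o(1)$. By \eqref{Eq_cocycle}, admissibility is preserved when $\cY$ is replaced by a subset of a fixed power of $\cY$. By a diagonal argument, the limits of profiles along admissible sequences form a compact set.

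This set contains a point with $\Del\geq\Del'$. Indeed, for large $j$, Proposition \ref{Prop_closing} turns each $w\in\cF_{N'}$ into a word $r_jfw$ with $\|\sig(r_jfw)\|\leq1/j$. Let $N'$ grow fast enough with $j$, and use \eqref{Eq_free} and \eqref{Eq_superadd}.

Among the points of the set with $\Del\geq\Del'$, choose one, say $(h',f_i^\pm)$, with the smallest sum of coordinates. Fix an admissible sequence $\cY$ whose profiles converge to it, and write $n=n(\cY)$. At this point we have $\Del=\Del'$. Otherwise we could pass to subsets of slightly smaller entropy, which would decrease the sum and keep $\Del\geq\Del'$. Minimality and \eqref{Eq_submult} also show the following.
\begin{itemize}
\item[$(*)$] If $N'$ is fixed and $\cY'\subset\cY^{N'}$ contains a proportion of the words which is bounded below along a subsequence, then the profiles of $\cY'$ converge to $(h',f_i^\pm)$ along that subsequence.
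\end{itemize}
Words in a fixed power of $\cY$ have $\|z_w\|\leq1$ for large $n$, so Lemma \ref{Lem_geom} applies to them.

\textit{Step 1: most words have many neighbors.}
Fix an integer $Q\geq1$. Put $Q_0=0$ and $Q_i=\lceil Q\lam_m/\lam_i\rceil$, so that $Q_m=Q$. For $0\leq i<m$ and $y\in B^-$, call $v\in\cY^{Q_{i+1}}$ \textit{$i$-poor} for $y$ if
\[
\#\{v'\in\cY^{Q_{i+1}}:\varrho_i(x_v^y,x_{v'}^y)\leq ne^{-Q_{i+1}n}\}\leq e^{Q_{i+1}nf_i^+-n}.
\]
Let $Q'=\lceil2Q\lam_1/\lam_m\rceil$. Let $\cY'$ consist of the words $wv$ such that $w\in\cY^{Q'}$ and $v$ is $i$-poor for $y_w$. We claim that the proportion of $\cY'$ in $\cY^{Q'+Q_{i+1}}$ tends to $0$.

An $i$-leaf in the chart $y$ pulls back under $w$ to an $i$-leaf in the chart $y\cdot w$. By Lemma \ref{Lem_geom}(1), $d(y\cdot w,y_w)\ll e^{-2\lam_1Qn}$. Hence $\varrho_i(x^{y\cdot w},x^{y_w})\ll e^{-Qn}$ for all $x\in B^+$. If the pulled back leaf meets both $v\cdot B^+$ and $v'\cdot B^+$, then Lemma \ref{Lem_geom}(2) gives $\varrho_i(x_v^{y_w},x_{v'}^{y_w})\ll e^{-Q_{i+1}n}$. Therefore, for large $n$,
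\[
F_i^+(\cY')\leq F_i^+(\cY)^{Q'}e^{Q_{i+1}nf_i^+-n},
\]
and the claim follows from $(*)$.

Averaging over $w$, we find one chart $y$ and a set $\cG_Q^+\subset\cY^Q$, of proportion tending to $1$, with this property: for every word in $\cG_Q^+$ and every $i$, its prefix in $\cY^{Q_{i+1}}$ is not $i$-poor for $y$.

\textit{Step 2: covering these words.}
Put $\ell=\lam_mQn$. We claim that the union of the sets $v\cdot B^+$, $v\in\cG_Q^+$, is covered by $e^{\ell\Del^++O(n)}$ balls of radius $e^{-\ell}$. Here $\Del^+$ is evaluated at the limit profile, $n$ is large, and the implied constant depends only on $m$ and $\#\cA$.

Let $E$ be a subset of $\{x_v^y:v\in\cG_Q^+\}$ of $\varrho_i$-diameter at most $n^2e^{-Q_in}$. Take a maximal subset of $E$ which is $n^{3/2}e^{-Q_{i+1}n}$-separated for $\varrho_i$. Each of its points has more than $e^{Q_{i+1}nf_i^+-n}$ words $v'\in\cY^{Q_{i+1}}$ with $x_{v'}^y$ at $\varrho_i$-distance $\ll ne^{-Q_{i+1}n}$, and these families of words are disjoint.

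All these points $x_{v'}^y$ lie in a $\varrho_i$-ball of radius $\ll n^2e^{-Q_in}$. This ball is covered by $e^{o(n)}$ balls of radius $C^{-1}e^{-Q_in}$. By Lemma \ref{Lem_geom}(3), applied to the prefix of $v'$ in $\cY^{Q_i}$, each of the smaller balls accounts for at most $F_i^+(\cY)^{Q_i}(\#\cY)^{Q_{i+1}-Q_i}$ words. Comparing the two counts, we can split $E$ into at most
\[
\exp\bigl((h'-f_i^+)(Q_{i+1}-Q_i)n+2n\bigr)
\]
sets of $\varrho_i$-diameter at most $n^2e^{-Q_{i+1}n}$.

Since $\varrho_{i+1}\leq\varrho_i$, we can do this for $i=0,\dots,m-1$ in turn, starting with the whole set. As $(Q_{i+1}-Q_i)n\leq\kappa_i\ell+n$, we obtain at most $e^{\ell\Del^++O(n)}$ pieces. If $u,u'$ lie in one piece, then for each $i\geq1$ the $\fu_i$-component of $\log(u^{-1}u')$ has norm at most $(n^2e^{-Q_in})^{\lam_i}\leq e^{-\ell+o(n)}$. Together with Lemma \ref{Lem_geom}(1), this proves the claim. Let $\cG_Q^-$ be the mirror image of $\cG_Q^+$.

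\textit{Step 3: the code $\cV$.}
Let $\cV$ consist of the words in $\cG_{N^2}^+\cap\cG_{N^2}^-$ in which any $N$ consecutive $\cY$-factors form a word of $\cG_N^+\cap\cG_N^-$. Then $l=N^2n$, and the proportion of $\cV$ in $\cY^{N^2}$ tends to $1$. So (1) follows from $(*)$, and (2) follows from \eqref{Eq_suffix}.

To prove (3), note that moving the origin of $\om$ by at most $j$ places replaces each of $x(\om)$ and $y(\om)$ by its image or preimage under a word of length at most $j$. As the letters act by bi-Lipschitz maps, this multiplies covering numbers by at most $e^{O(j)}$.

The first set comes from those $\om$ whose origin lies in a $\cY$-factor which has at least $N$ other factors of the same word of $\cV$ on each side. For these we use Step 2 with $Q=N$ and $j=n$. For any other $\om$ there is a gap, possibly empty, whose two ends are within $2Nn$ of the origin. For these we use Step 2 with $Q=N^2$ and $j=2Nn$. In both cases $n$ and $j$ are $O(\ell/N)$, and (3) follows.
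\end{proof}

\section{Construction of minimal sets}\label{Sec5}
In this section, we will construct the set $K$ of Theorem \ref{Thm_main}. Given $s\in[1,\dim G)$, write $s=1+c+\Del_*$ as follows.
\begin{itemize}
\item \textit{Case I}: if $s\leq\dim Z$, put $c=s-1$ and $\Del_*=0$.
\item \textit{Case II}: if $s>\dim Z$, put $c=\dim M$ and $\Del_*=s-\dim Z$.
\end{itemize}
In both cases $0\leq c\leq\dim M$ and $\Del_*<2\dim U$.

Let $R_k$ be the constant of Proposition \ref{Prop_closing} for $\theta=\frac1{k+1}$. It depends neither on the alphabet nor on the scaling of $H$. Put $\eps_0=1/R_0$, and let $\cW_0=\cA$ be given by Proposition \ref{Prop_alphabet}. We define $\eps_k$-balanced codes $\cW_k$ inductively, writing
\[
n_k=n(\cW_k),\qquad h_k=h(\cW_k),\qquad\bar\eps_k=20R_k\eps_k.
\]

Given $\cW_k$, choose $\eps_{k+1}$ small enough for Lemma \ref{Lem_extension}, and such that
\begin{equation}\label{Eq_eps}
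\bar\eps_{k+1}\leq\bar\eps_k/2,\qquad R_{k+1}\,n_k\,\#\cW_k/\eps_k\leq\eps_{k+1}^{-1/(k+1)}.
\end{equation}
Let $L_k\leq\eps_{k+1}^{-2/(k+1)}$ be the number given by that lemma. Choose a finite subset $\cN_k$ of the $\eps_k$-ball about $1$ in $M$ such that $\#\cN_k\ll\eps_{k+1}^{-c}$ and
\begin{equation}\label{Eq_net}
\#(\cN_k\cap B(z,r))\ll(r/\eps_k)^c\,\#\cN_k\qquad\text{for all }z\in M,\ r\geq\eps_{k+1},
\end{equation}
with constants independent of $k$. For instance, fix a small Ahlfors $c$-regular set in the Lie algebra of $M$, dilate it by $\eps_k$, and exponentiate a maximal $\eps_{k+1}$-separated subset. We let $\cW_{k+1}$ be the code which Lemma \ref{Lem_extension} produces from $\cN_k$ and the following code $\cU_k$.

In Case I, we take $\cU_k=\cW_k$.

In Case II, we maintain the inequality
\begin{equation}\label{Eq_margin}
\Del(\cW_k)-C_0/n_k>\Del_*.
\end{equation}
Choose $\Del_k\in(\Del_*,\Del_*+\frac1{k+1}]$ not exceeding the left hand side, and let $h_k'$ be given by Proposition \ref{Prop_selection} with $\Del'=\Del_k$. Put
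\[
\gamma_k=h_k-h_k'+\tfrac1{k+1},\qquad N_k=2+\lceil\gamma_k^{-1/2}\rceil.
\]
Let $\cV_k$ be one of the codes of that proposition for $N=N_k$, of large length $l_k$. Let $P_k$ be the largest integer with $(2P_k+1)n_k\leq l_k/N_k$, and put
\[
\cU_k=\cV_k\,\cF_{2P_k+1}\,\cV_k,
\]
where $\cF_{2P_k+1}$ is formed with $\cW_k$. The words of $\cU_k$ have $\|u\|\leq9\eps_k$ and $e(u)\leq11R_k\eps_k$.

As $l_k\to\infty$, the data $L_k$ and $\cN_k$ stay fixed. So \eqref{Eq_superadd} and \eqref{Eq_free} give $\liminf\Del(\cW_{k+1})\geq\Del_k$, and counting words gives $\limsup h_{k+1}\leq(h_k+h_k')/2$. We can therefore take $l_k$ so large that \eqref{Eq_margin} holds for $k+1$ and
\begin{equation}\label{Eq_choice}
\begin{gathered}
h_k-h(\cV_k)\leq\gamma_k\leq2(h_k-h_{k+1})+\tfrac2{k+1},\\
l_k\geq(k+10)N_kn_kL_k+\log^2\eps_{k+1}.
\end{gathered}
\end{equation}
By \eqref{Eq_submult}, the profiles of the codes $\cW_k$ decrease to a limit $(h,f_i^\pm)$, and $\Del\geq\Del_*$ at this limit. It follows from \eqref{Eq_choice} that
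\begin{equation}\label{Eq_limits}
\gamma_k\to0,\qquad N_k\to\infty,\qquad N_k\gamma_k\to0,\qquad h(\cV_k)\to h,\qquad2l_k/n_{k+1}\to1.
\end{equation}

In both cases, let $\Omega$ be the space of sequences $\om\in\cA^\bZ$ equipped with nested decompositions into words of $\cW_k$, one for each $k$. It is a compact subset of $\cA^\bZ\times\prod_k\bZ/n_k\bZ$. Every word of $\cW_{k+1}$ contains all elements of $\cW_k^2$, so the shift $S$ is minimal on $\Omega$.

Let $j_k\in(0,n_k]$ be the first positive place where a word of the $k$th decomposition starts, and put
\[
z_k(\om)=\sig\bigl(\om_0\cdots\om_{j_k-1},\,x(S^{j_k}\om)\bigr).
\]
By \eqref{Eq_cocycle} and Lemma \ref{Lem_extension}(2), we have $d(z_k,z_{k+1})\leq\bar\eps_k$. So $z_k$ converges uniformly to a continuous map $z:\Omega\to Z$ with
\begin{equation}\label{Eq_z}
d(z,z_k)\leq2\bar\eps_k,\qquad z(\om)=\sig(\om_0,x(S\om))\,z(S\om).
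\end{equation}
The second identity holds for $z_k$ if $j_k>1$, and up to an error $\eps_k$ if $j_k=1$, so it holds in the limit. It shows that $\|z_w\|$ is bounded over all words $w$ which occur in $\Omega$.

\begin{prop}\label{Prop_minimal}
There is a compact minimal set $K\subset X$ with the same Hausdorff dimension as
\[
\widetilde K=\{(x(\om),y(\om),z(\om)a_t):\om\in\Omega,\ 0\leq t\leq1\}\subset B^+\times B^-\times Z.
\]
\end{prop}
\begin{proof}
Put $g(\om)=x[yx]_V^{-1}$, where $x=x(\om)$ and $y=y(\om)$. Then $g(\om)\in xV$ and $y\,g(\om)\in UZ$. We have $x(\om)=\om_0\cdot x(S\om)$ and $y(S\om)=y(\om)\cdot\om_0$. Hence $g(\om)^{-1}\om_0\,g(S\om)$ lies both in $\sig(\om_0,x(S\om))a_1V$ and in $UZ$, so it equals $\sig(\om_0,x(S\om))a_1$. By \eqref{Eq_z}, the continuous map $\Psi(\om)=\Ga g(\om)z(\om)$ satisfies
\[
\Psi(S\om)=\Psi(\om)a_1.
\]
Therefore $K=\{\Psi(\om)a_t:\om\in\Omega,\ 0\leq t\leq1\}$ is compact and minimal for the flow. It is the image of $\widetilde K$ under the local diffeomorphism $(x,y,z)\mapsto\Ga x[yx]_V^{-1}z$.
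\end{proof}

\section{Proofs of Theorem \ref{Thm_main} and Corollary \ref{Cor_main}}\label{Sec6}
\begin{proof}[Proof of Theorem \ref{Thm_main}]
By Proposition \ref{Prop_minimal}, it is enough to show that $\dim_H\widetilde K=s$.

\textit{Step 1: the upper bound.}
In Case I, fix the word of $\cW_{k+1}$ which contains the origin, and the place of the origin in it. By (B1) and \eqref{Eq_z}, this determines $x(\om),y(\om),z(\om)$ up to $O(\bar\eps_{k+1})$. By \eqref{Eq_eps} and Lemma \ref{Lem_extension}(1),
\[
n_{k+1}\,\#\cW_{k+1}\leq\eps_{k+1}^{-c-o(1)},\qquad\bar\eps_{k+1}=\eps_{k+1}^{1-o(1)}.
\]
Taking the variable $t$ into account, we get $\dim_H\widetilde K\leq c+1=s$.

In Case II, every $\om\in\Omega$ consists of words of $\cV_k$ separated by gaps of at most $l_k/N_k$ letters. By Proposition \ref{Prop_selection}(3), $\widetilde K$ is a union of two sets, each covered by $\ll e^{\ell(\Del_k+C_2/N_k+\dim Z)}$ balls of radius $e^{-\ell}$ for some $\ell\geq\lam_ml_k/N_k$. Letting $k\to\infty$, we get $\dim_H\widetilde K\leq\Del_*+\dim Z=s$.

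\textit{Step 2: a random point of $\Omega$.}
We construct nested random words $w^{(k)}\in\cW_k$ centered at the origin, starting from $w^{(0)}=o$. Given $w^{(k)}$, we first extend it to $u^{(k)}\in\cU_k$. In Case I, $u^{(k)}=w^{(k)}$. In Case II,
\[
u^{(k)}=v\,F\,w^{(k)}F'\,v',
\]
where $v,v'$ are independent and uniform in $\cV_k$, and $F,F'\in\cW_k^{P_k}$. The blocks of $F'$ and $F$ are chosen from right to left. Each is uniform among the blocks satisfying \eqref{Eq_steer}, where $z$ is the drift of the part of $Fw^{(k)}F'$ to its right. Then $Fw^{(k)}F'\in\cF_{2P_k+1}$, as required.

Next we choose $\xi_k\in\cN_k$ uniformly and independently of the earlier choices. We let $w^{(k+1)}$ be the word given by Lemma \ref{Lem_extension}(3) for $u^{(k)}$ and $\xi_k$. This defines a random $\om\in\Omega$.

Let $\hat z_k$ be the drift of the part of $u^{(k)}$ starting at the origin, evaluated at the point $x_0$ of $\cW_k$. It is determined by $u^{(k)}$. By Lemma \ref{Lem_extension}(3) and \eqref{Eq_z},
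\begin{equation}\label{Eq_hat}
d(z(\om),\hat z_k\xi_k)\leq3\bar\eps_{k+1}.
\end{equation}

Take $t\in[0,1]$ uniform and independent of $\om$. We will show that the point $(x(\om),y(\om),z(\om)a_t)$ lies in a given ball of radius $r=e^{-\ell}$ with probability at most $r^{s-o(1)}$, uniformly as $r\to0$. The mass distribution principle then gives $\dim_H\widetilde K\geq s$.

\textit{Step 3: words near the origin, in Case II.}
We claim that the word $\om_{-T}\cdots\om_T$ takes any given value with probability at most $e^{-2hT+o(T)}$.

Let $k$ be the largest index such that $w^{(k)}$ lies inside $[-T,T]$. By \eqref{Eq_limits}, $w^{(k)}$ takes a given value with probability at most $(\#\cV_{k-1})^{-2}=e^{-hn_k+o(n_k)}$. Conditionally on the earlier choices, each block of $F$ or $F'$ does so with probability at most $J/\#\cW_k=e^{-hn_k+o(n_k)}$.

For words which are only partly visible, note that at most $e^{h_j(n-b+n_j)}$ of the $\cW_j$-words of length $n$ have $b$ prescribed initial or final letters. With $j=k-1$, a block of $F$ or $F'$ with $b$ visible letters contributes a factor at most $e^{-hb+o(n_k)}$. With $j=k$, each of $v,v'$ with $b$ visible letters contributes at most $e^{-h_kb+h_kn_k+\gamma_kl_k}$. If $v$ and $v'$ are visible at all, then $T\geq l_k/(3N_k)$, so $n_k$ and $\gamma_kl_k$ are $o(T)$ by \eqref{Eq_choice} and \eqref{Eq_limits}. Finally, if the two ends $w^\pm$ of $w^{(k+1)}$ are visible, then their length is $o(T)$. Multiplying these bounds proves the claim.

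Now let $T=\lceil\ell/\lam_m\rceil$. We count the words $\om_{-T}\cdots\om_T$, $\om\in\Omega$, for which $(x(\om),y(\om))$ is within $r$ of a given point $(x_*,y_*)$. Put $T_0=0$ and $T_i=\ell/\lam_i$. We have $\varrho_i(x(\om),x_*)\ll e^{-T_{i+1}}$. By Lemma \ref{Lem_geom}(3), the set $(\om_0\cdots\om_j)\cdot B^+$ meets $x_*U_i$ whenever $j\leq T_{i+1}-O(1)$.

Fix any $k$, and suppose that the letters in $[0,T_i]$ are known. Apart from $O_k(1)$ letters at its ends, the part of $\om$ in $[T_i,T_{i+1}]$ is a $\cW_k$-word $w$, and $w\cdot B^+$ meets an $i$-leaf determined by the preceding letters. By \eqref{Eq_submult}, there are $\ll_k\exp(f_i^+(\cW_k)\kappa_i\ell)$ choices for this part. We multiply over $i$, argue in the same way for the past, and let $k\to\infty$. The number of words is then at most
\[
\exp\Bigl(\ell\sum_i\kappa_i(f_i^++f_i^-)+o(\ell)\Bigr).
\]
Let $\mathcal H$ be the event that $\om_{-T}\cdots\om_T$ is one of these words. By the claim, and since $\Del\geq\Del_*$ at the limit profile,
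\[
\mathbb P(\mathcal H)\leq r^{\Del_*-o(1)}.
\]
In Case I, we let $\mathcal H$ be the sure event, and the same bound holds.

\textit{Step 4: the central coordinate.}
Let $\pi:Z\to M$ be the projection, which is a $1$-Lipschitz homomorphism. Given $\om$, the variable $t$ is confined to an interval of length $O(r)$. So it remains to show that, for any $z_*\in M$,
\begin{equation}\label{Eq_goal}
\mathbb P\bigl(\mathcal H\text{ and }d(\pi(z(\om)),z_*)\leq r\bigr)\leq r^{c-o(1)}\,\mathbb P(\mathcal H).
\end{equation}
Choose $k$ with $\bar\eps_{k+1}\leq r<\bar\eps_k$. By \eqref{Eq_hat}, the condition on $z(\om)$ implies
\[
d(\pi(\hat z_k)\xi_k,z_*)\leq4r\qquad\text{and}\qquad d(\pi(\hat z_{k-1})\xi_{k-1},z_*)\leq4\bar\eps_k.
\]
By \eqref{Eq_net}, the first event has probability $\ll(r/\eps_k)^c$ given all choices made before $\xi_k$. The second has probability $\ll(\bar\eps_k/\eps_{k-1})^c$ given all choices made before $\xi_{k-1}$.

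If $\mathcal H$ is determined by $u^{(k-1)}$, we can use both bounds. Their product is $\ll(rR_k/\eps_{k-1})^c=r^{c-o(1)}$ by \eqref{Eq_eps}. Otherwise we are in Case II and $T\geq l_{k-1}\geq\log^2\eps_k$, so that $\eps_k=r^{o(1)}$. Moreover $T\leq\log^2\eps_{k+1}\leq l_k$ for large $k$, so $\mathcal H$ is determined by $u^{(k)}$, and the first bound alone is enough. This proves \eqref{Eq_goal} and the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_main}]
Since $\Ga$ is discrete, every orbit is a non-constant curve, so its closure has dimension at least $1$. A minimal set is the closure of each of its orbits, and a dense orbit exists by mixing. Hence (1) follows from Theorem \ref{Thm_main}.

For (2), let $K$ be a compact minimal set of dimension $s$ in the space of lattices, and let $g\bZ^{p+q}\in K$. After a change of basis, the upper left $p\times p$ block of $g$ is invertible. Then $g=zvu_A$ for some $A$, where $z$ commutes with the flow and $a_tva_{-t}\to1$ as $t\to\infty$. Since
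\[
a_tu_A\bZ^{p+q}=(a_tv^{-1}a_{-t})\,z^{-1}a_tg\bZ^{p+q},
\]
the closure of the forward orbit is the union of this orbit and $z^{-1}K$. It is compact and has dimension $s$. By Dani's correspondence \cite{Dan85}, the forward orbit is bounded exactly when $A$ is badly approximable.
\end{proof}

\end{document}
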